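\documentclass[12pt]{report}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{lemma}{Lemma}[chapter]
\newtheorem{proposition}{Proposition}[chapter]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[chapter]

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\lie}[1]{\mathfrak{#1}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A SHORT PROOF OF THE CLASSIFICATION OF K\"AHLER QUOTIENTS $G/\Gamma$
WITH TOP HOMOLOGY IN CODIMENSION AT MOST TWO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\chapter*{Abstract}

Let $X$ be a K\"ahler quotient of a connected complex Lie group $G$ by a
discrete subgroup, with non-zero mod $2$ homology in some degree
$\ge\dim_\RR X-2$. By a theorem of Ahmadi, $G$ is solvable and $X$ is finitely
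covered by the product of a Cousin group with a point, $\CC^*$, $\CC$ or
$(\CC^*)^2$. We give a short proof which needs no holomorphic reduction, no
induction on $\dim G$ and no earlier structure theorem for K\"ahler homogeneous
spaces. Solvability comes from a statement in which homogeneity plays no part:
a K\"ahler manifold with a locally free holomorphic action of $SL(2,\CC)$ has
no mod $2$ homology in the top three degrees.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\chapter{Introduction}

A complex manifold is K\"ahler if it carries a closed positive $(1,1)$-form.
For compact homogeneous manifolds this condition is well understood. Wang
\cite{Wan54} showed that a compact K\"ahler quotient of a connected complex Lie
group by a discrete subgroup is a torus, and Borel and Remmert \cite{BR62}
showed that arbitrary isotropy only adds a flag manifold as a factor.

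\medskip
How far a connected manifold $X$ is from being compact is measured by
\[
   d_X\;:=\;\dim_\RR X-\max\{\,k\;|\;H_k(X,\ZZ_2)\ne0\,\},
\]
which is zero exactly for compact $X$. Gilligan, K.~Oeljeklaus and Richthofer
\cite{GOR89} classified K\"ahler homogeneous manifolds with more than one end,
which corresponds to $d_X=1$. Akhiezer and Gilligan \cite{AG94} described
complex homogeneous manifolds that have $d_X\le2$ and non-constant holomorphic
functions. Our subject is the main theorem of Ahmadi's thesis \cite{Ahm13}.
Cousin groups are defined in section \ref{abelian}.

\begin{theorem}\label{main}
Suppose $X=G/\Gamma$ is K\"ahler and $d_X\le2$, where $\Gamma$ is a discrete
subgroup of a connected complex Lie group $G$. Then $G$ is solvable, and some
finite covering of $X$ is biholomorphic to $C\times A$, with $C$ a Cousin group
and $A$ one of $\{e\}$, $\CC^*$, $\CC$, $(\CC^*)^2$. Furthermore $d_X=d_C+d_A$.
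\end{theorem}

The shortest earlier proof known to us is in Ahmadi and Gilligan
\cite[\S3]{AhG15}, and it follows the plan of the thesis. There solvability is
proved by induction, with a case analysis of parabolic subgroups and
holomorphic reductions. It relies on the classification in \cite{AG94}, on
theorems about semisimple actions on K\"ahler manifolds \cite{BO88,GMO11}, and
on partial answers to a question of Akhiezer. The solvable case then rests on
the structure theory of complex solvmanifolds \cite{HO86,OR88,GO08}, on
\cite{GOR89}, and on the classification of locally K\"ahler CR-solvmanifolds of
codimension two \cite{GO11}.

\medskip
None of these results is used below. Apart from textbook material we quote
three classical theorems on Lie groups, which do not involve K\"ahler forms.
The argument has two parts.

\begin{enumerate}
\item If $G$ is not solvable, then $SL(2,\CC)$ acts locally freely on $X$.
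Stokes' theorem bounds the time which any orbit spends in a given compact set.
This bound cuts $X$ into layers on which the action is proper, and
$d_X\ge3$ follows.

\item If $G$ is solvable, then the universal covering of $X$ is biholomorphic
to a unipotent group $U$. The maximum principle on a strip shows that a
subgroup of finite index in $\Gamma$ acts by translations, and cocompactly, on
a real subgroup of codimension $d_X$ in $U$. For $d_X\le2$ the K\"ahler form
forces this subgroup to be Abelian, and the theorem can be read off.
\end{enumerate}

The closest earlier work to the first part is that of Gilligan, Miebach and
K.~Oeljeklaus \cite{GMO11}. Using moment maps and subanalytic geometry, they
prove that each orbit of a complex semisimple group in a K\"ahler manifold is
locally closed and has locally finite volume. Our bound is uniform in the
orbit. The computation behind it is the familiar deformation invariance of
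Duistermaat--Heckman measures; compare \cite{DH82,Kar98}. For proper actions
the topological conclusion follows from the work of Abels \cite{Abe74}. We know
of no earlier source for Lemma \ref{layers} or Proposition \ref{sltwo}.

The second part is a shorter arrangement of known ideas. The algebraic hull was
used for such problems in \cite{GO08} and in one subcase in \cite{Ahm13}.
Proposition \ref{closure} is in substance a theorem of K.~Oeljeklaus and
Richthofer \cite{OR88}. We prove it directly, with a strip argument adapted
from Loeb \cite{Loe85} and C\oe ur\'e--Loeb \cite{CL85}; related exponential
curves appear in \cite{FG26}. Averaging over a nilmanifold and the use of the
identity (\ref{cocycle}) come from \cite{OR88,GOR89,GO11}; see also
\cite{BG88}.

\medskip
Chapter \ref{background} states the facts on K\"ahler forms and Lie groups that
we quote. Chapter \ref{tools} proves three lemmas, which are independent of one
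another. The theorem is proved in chapter \ref{results}, and chapter
\ref{future} records a question.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\chapter{Background}\label{background}

Groups act on the left, and Lie algebras are denoted by the corresponding
gothic letters. If a Lie group acts on $Z$, then $\xi_Z$ is the real vector
field generated by the element $\xi$ of its Lie algebra. The complex structure
is written $J$.

\section{K\"ahler forms}\label{forms}

On a Stein manifold every exact real $(1,1)$-form has a \emph{potential}, i.e.,
it equals $i\partial\bar\partial\varphi$ for a smooth real function $\varphi$.

Suppose a Lie group acts holomorphically on a complex manifold, $N$ is a closed
subgroup, and $\Delta$ is discrete and cocompact in $N$. If $\omega$ is a
$\Delta$-invariant K\"ahler form, then its \emph{average}
$\int_{\Delta\backslash N}n^*\omega\,dn$ with respect to the invariant
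probability measure is an $N$-invariant K\"ahler form. An element $\gamma$
which preserves $\omega$ and normalizes both $N$ and $\Delta$ also preserves
the average, since $\gamma^*n^*\omega=(\gamma^{-1}n\gamma)^*\omega$.

\section{Abelian groups}\label{abelian}

A \emph{Cousin group} is a connected complex Lie group on which all holomorphic
functions are constant. Compact tori and the trivial group are included.

\begin{theorem}[Remmert--Morimoto; see {\cite[\S1.1]{AK01}}]\label{RM}
Every connected Abelian complex Lie group is isomorphic to
$C\times\CC^a\times(\CC^*)^b$, where $C$ is a Cousin group and $a,b\ge0$.
\end{theorem}

\section{Nilpotent groups}

\begin{theorem}[Malcev; see {\cite[Chapter II]{Rag72}}]\label{malcev}
Let $\Delta$ be a discrete subgroup of a complex unipotent algebraic group $U$.
The $\ZZ$-span of $\log\Delta$ is a full lattice in a real subalgebra
$\lie n_0$ of $\lie u$, and $\Delta$ is cocompact in $N_0:=\exp\lie n_0$. The
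Zariski closure of $\Delta$ is $\exp(\lie n_0+i\lie n_0)$.
\end{theorem}

We call $N_0$ the \emph{real hull} of $\Delta$.

\section{Solvable groups}\label{solvable}

A connected solvable complex linear algebraic group is the semidirect product
of any maximal torus with its unipotent radical, and its maximal tori are
conjugate \cite[\S10]{Bor91}.

\begin{theorem}[Hochschild--Mostow \cite{HM64}]\label{hull}
Every connected, simply connected, solvable complex Lie group $G$ is a closed
normal complex subgroup of a connected solvable linear algebraic group $G_a$
such that, as a complex Lie group, $G_a=T\ltimes G$ with $T\cong(\CC^*)^k$.
\end{theorem}

Holomorphic representations of $(\CC^*)^k$ are algebraic, so $T$ is an
algebraic torus in $G_a$. It is maximal, because $G_a/T\cong G$ is simply
connected. Hence we also have $G_a=T\ltimes U$, where $U$ is the unipotent
radical. It follows that
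\begin{equation}\label{model}
\begin{gathered}
 \text{both $G$ and $U$ act simply transitively on } P:=G_a/T,\\
 \text{and every algebraic torus in $G_a$ fixes a point of $P$.}
\end{gathered}
\end{equation}
For discrete $\Gamma\subset G$, the map $g\mapsto g^{-1}T$ induces a
biholomorphism $G/\Gamma\cong\Gamma\backslash P$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\chapter{Basic Tools}\label{tools}

From now on $S:=SL(2,\CC)$ and $K:=SU(2)$, and $dg$ is a right-invariant Haar
measure on $S$. The first two lemmas of this chapter will give the solvability
of $G$. The third is needed for solvable groups.

\section{The invariant $d_X$}\label{dX}

By the K\"unneth formula $d_{X\times Y}=d_X+d_Y$. Write $H^j_c$ for sheaf
cohomology with compact supports and coefficients in $\ZZ_2$, on locally
compact Hausdorff spaces. We use four standard facts; see \cite{Bre97} for the
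first three and \cite[VIII.10]{Bro82} for the last.

\begin{itemize}
\item[(a)] By Poincar\'e duality, $d_X$ is the least $j$ with $H^j_c(X)\ne0$.

\item[(b)] For $W$ open in $Z$ the sequence
$H^j_c(W)\to H^j_c(Z)\to H^j_c(Z\setminus W)$ is exact. For an increasing union
of open sets, $H^j_c(\bigcup W_k)=\varinjlim H^j_c(W_k)$.

\item[(c)] If $Y\to Y'$ is a continuous map whose fibers are all homeomorphic
to $\RR^3$, then $H^j_c(Y)=0$ for $j\le2$. This follows from the Leray spectral
sequence with compact supports, and local triviality is not required.

\item[(d)] Suppose a subgroup of finite index in a torsion-free group $\Gamma$
is the fundamental group of a closed aspherical $q$-manifold. Then $\Gamma$ is
a Poincar\'e duality group of dimension $q$. In particular, its top non-zero
homology with coefficients in $\ZZ_2$ is in degree $q$.
\end{itemize}

\begin{lemma}\label{layers}
Let $S$ act continuously on a connected manifold $X$. Assume that for every
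continuous $f\ge0$ with compact support the function
$x\mapsto\int_Sf(gx)\,dg$ is bounded on $X$. Then $d_X\ge3$.
\end{lemma}

\begin{proof}
Multiply the members of a compactly supported partition of unity by small
positive constants and add them. This gives a continuous $f>0$ on $X$ with
\[
    0\;<\;m(x):=\int_S f(gx)\,dg\;\le\;1\qquad\text{for all }x\in X.
\]
The function $m$ is $S$-invariant, and it is lower semicontinuous by Fatou's
lemma. So the invariant open sets $W_k:=\{m>2^{-k}\}$ increase from
$W_0=\emptyset$ to $X$.

We claim that $S$ acts properly on each layer
\[
    Y\;:=\;W_k\setminus W_{k-1}\;=\;\{a<m\le2a\},\qquad a=2^{-k}.
\]
If not, there are sequences $x_n\to x$ and $g_nx_n\to y$ in $Y$ with $g_n$
leaving every compact subset of $S$. Choose a compact $Q\subset S$ with
$\int_Qf(gx)\,dg>a$ and $\int_Qf(gy)\,dg>a$. For large $n$ the sets $Q$ and
$Qg_n$ are disjoint, and
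\[
    m(x_n)\;\ge\;\int_Qf(gx_n)\,dg+\int_Qf(gg_nx_n)\,dg\;>\;2a .
\]
This contradicts $x_n\in Y$ and proves the claim.

Let $L\subset S$ be the group of upper triangular matrices with positive
diagonal. It is closed, is homeomorphic to $\RR^3$, and has no non-trivial
compact subgroup. Thus it acts properly and freely on $Y$. The quotient
$L\backslash Y$ is locally compact and Hausdorff, and (c) gives $H^j_c(Y)=0$
for $j\le2$. By (b) the same vanishing holds for $W_1,W_2,\dots$ in turn, and
then for $X$. Now apply (a).
\end{proof}

\section{A volume bound}

For a real $1$-form $\alpha$ on $S$ which is invariant under left translations
by $K$, define $\mu_\alpha:S\to\lie k^*$ by $\mu_\alpha^\xi:=-\alpha(\xi_S)$
for $\xi\in\lie k$. Cartan's formula and the relation
$[\xi_S,\eta_S]=-[\xi,\eta]_S$ give
\begin{equation}\label{moment}
    d\mu_\alpha^\xi=\iota_{\xi_S}d\alpha,\qquad
    \mu_\alpha^{[\xi,\eta]}=d\alpha(\xi_S,\eta_S).
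\end{equation}

\begin{lemma}\label{volume}
Let $\chi\ge0$ be a smooth function with compact support on $\lie k^*$. There
is a finite constant $c(\chi)$ such that
\[
    \int_S\chi(\mu_\alpha)\,(d\alpha)^3\;\le\;c(\chi)
\]
for every $K$-invariant $\alpha$ for which $d\alpha$ is a K\"ahler form.
\end{lemma}

\begin{proof}
We compare $\alpha$ with $\alpha_1:=\frac12\im\tr(g^*\,\mathrm dg)$, the
standard $K$-invariant primitive of the Euclidean K\"ahler form of
$S\subset\CC^{2\times2}$. For $0\le t\le1$ set
\[
   \alpha_t:=(1-t)\alpha+t\alpha_1,\quad \omega_t:=d\alpha_t,\quad
   \mu_t:=\mu_{\alpha_t},\quad h_t:=\chi(\mu_t),\quad
   I(t):=\int_Sh_t\,\omega_t^3 .
\]
All the forms $\omega_t$ are K\"ahler.

Give $\lie k$ the operator norm. Every $g\in S$ can be written as
$g=e^{ir\xi}k$ with $r\ge0$, $\xi\in\lie k$, $|\xi|=1$ and $k\in K$. The
function $r\mapsto\mu_0^\xi(e^{ir\xi}k)$ increases, since by (\ref{moment}) its
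derivative is $\omega_0(\xi_S,J\xi_S)>0$. The Hermitian matrix $i\xi$ has
eigenvalues $\pm1$, so $\mu_1^\xi(g)=\frac12\tr(g^*i\xi g)=\sinh2r$. Therefore
\[
    |\mu_t(g)|\;\ge\;\mu_t^\xi(g)\;\ge\;t\sinh2r-\max_K|\mu_0| .
\]
So for each $\varepsilon>0$ the functions $h_t$ with $\varepsilon\le t\le1$ are
supported in one compact set.

Put $\beta:=\alpha_1-\alpha$. Choose a basis $(\xi_j)$ of $\lie k$, use it as
coordinates on $\lie k^*$, and let
$Z:=\sum_j(\partial_j\chi)(\mu_t)\,(\xi_j)_S$. Then $dh_t=\iota_Z\omega_t$ and
$\partial_th_t=-\beta(Z)$. The $7$-form $\beta\wedge\omega_t^3$ is zero, and
contracting it with $Z$ gives
$-\beta(Z)\,\omega_t^3=3\,dh_t\wedge\beta\wedge\omega_t^2$. Hence
\[
   \partial_t(h_t\,\omega_t^3)
   \;=\;3\,dh_t\wedge\beta\wedge\omega_t^2+3h_t\,d\beta\wedge\omega_t^2
   \;=\;3\,d(h_t\,\beta\wedge\omega_t^2).
\]
By Stokes' theorem $I$ is constant on $(0,1]$. Fatou's lemma now gives
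$I(0)\le I(1)$, and $c(\chi):=I(1)$ is finite and independent of $\alpha$.
\end{proof}

\section{The strip lemma}

\begin{lemma}\label{strip}
Let $V$ be a Euclidean vector space, $V_\CC:=V\otimes_\RR\CC$, and $B:V\to V$ a
linear map with $|Bv|=e^\ell|v|$ for all $v$, where $\ell>0$. Let $\theta$ be a
smooth closed semipositive $(1,1)$-form on $\CC\times V_\CC$ which is invariant
under
\[
   (z,w)\mapsto(z,w+v)\quad(v\in V)
   \qquad\text{and}\qquad \sigma(z,w):=(z+1,Bw).
\]
Then the restriction of $\theta$ to $\{0\}\times V_\CC$ is zero.
\end{lemma}

\begin{proof}
We first find a $V$-invariant potential. Regard $v,v'\in V$ as constant vector
fields. Since $\theta$ is closed and $V$-invariant, the function $\theta(v,v')$
is constant by Cartan's formula. It equals $\theta(B^{-k}v,B^{-k}v')$ for all
$k$, so it is zero. Take any full lattice $\Lambda$ in $V$. The Stein manifold
$\CC\times(V_\CC/\Lambda)$ deformation retracts onto the real torus
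$V/\Lambda$, on which $\theta$ vanishes. So $\theta$ is exact on this manifold
and has a potential. Averaging over $V/\Lambda$ gives a plurisubharmonic
potential of the form $\varphi(z,y)$, where $y=\im w\in V$.

Next we make $\varphi$ invariant under $\sigma$. The restriction of $\theta$ to
$\{w=0\}$ descends to $\CC/\ZZ$ and has a potential there. After subtracting a
harmonic function of $z$, we may thus assume $\varphi(z+1,0)=\varphi(z,0)$. Now
$h:=\varphi\circ\sigma-\varphi$ is pluriharmonic and independent of $\re w$.
Its derivatives $\partial h/\partial w_j$ are holomorphic and purely imaginary,
hence constant. As $h$ vanishes for $y=0$, it is a linear function $h(y)$.
Subtracting $h\big((B-1)^{-1}y\big)$ from $\varphi$, we obtain
\[
     \varphi(z+1,By)\;=\;\varphi(z,y).
\]

Fix $v\in V$. Along the holomorphic curve $w=ie^{\ell z}v$ the potential
becomes the subharmonic function
\[
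     \psi(z)\;:=\;\varphi\big(z,\re(e^{\ell z})\,v\big).
\]
It is bounded on the strip $|\im z|\le\pi/(2\ell)$. Indeed, for
$k=\lfloor\re z\rfloor$ we have
$\psi(z)=\varphi\big(z-k,\re(e^{\ell z})B^{-k}v\big)$, and the last vector has
norm at most $e^\ell|v|$. On the edges of the strip $\re(e^{\ell z})=0$. So
there $\psi(z)=\varphi(z,0)\le M$, with a constant $M$ that does not depend on
$v$. The Phragm\'en--Lindel\"of principle gives $\varphi(0,v)=\psi(0)\le M$.
Thus the plurisubharmonic function $w\mapsto\varphi(0,\im w)$ is bounded above
on $V_\CC$, and so it is constant.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\chapter{Main Results}\label{results}

Section \ref{reduction} excludes non-solvable groups. Section \ref{zariski}
describes the Zariski closure of $\Gamma$ when $G$ is solvable. The
classification is deduced in section \ref{proofmain}.

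\section{Reduction to solvable groups}\label{reduction}

\begin{proposition}\label{sltwo}
If $S=SL(2,\CC)$ acts holomorphically and with discrete isotropy groups on a
connected K\"ahler manifold $X$, then $d_X\ge3$.
\end{proposition}

\begin{proof}
By averaging we may take the K\"ahler form $\omega$ to be $K$-invariant. The
bracket $\bigwedge^2\lie k\to\lie k$ is an isomorphism, so the formula
\[
     \mu^{[\xi,\eta]}\;:=\;\omega(\xi_X,\eta_X)
\]
defines a smooth map $\mu:X\to\lie k^*$. Fix a positively oriented real basis
of $\lie s$ of volume one for $dg$. Evaluating $\omega^3$ on the six
corresponding vector fields gives a smooth function $\rho$ on $X$.

For $x\in X$ the orbit map $g\mapsto gx$ is an equivariant holomorphic
immersion. It pulls $\omega$ back to a $K$-invariant K\"ahler form $\omega_x$
on $S$. The fields $\xi_S$ are right-invariant, so
$\omega_x^3=\rho(gx)\,dg$; in particular $\rho>0$. Since $S$ has the homotopy
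type of the $3$-sphere, $\omega_x=d\alpha$ for some $\alpha$, which we average
over $K$. By (\ref{moment}) we have $\mu_\alpha(g)=\mu(gx)$.

Given a continuous $f\ge0$ with compact support on $X$, choose a smooth
compactly supported $\chi\ge0$ on $\lie k^*$ with $f\le\chi(\mu)\rho$. Lemma
\ref{volume} gives
\[
   \int_Sf(gx)\,dg\;\le\;\int_S\chi(\mu_\alpha)\,(d\alpha)^3\;\le\;c(\chi)
\]
for every $x$. Hence $d_X\ge3$ by Lemma \ref{layers}.
\end{proof}

\section{The Zariski closure of the isotropy}\label{zariski}

In this section $G$ is connected, simply connected and solvable, and $G_a$, $U$
and $P$ are as in section \ref{solvable}. No assumption is made on $d_X$.

\begin{proposition}\label{closure}
Suppose $\Gamma\subset G$ is discrete, $G/\Gamma$ is K\"ahler, and the Zariski
closure $H$ of $\Gamma$ in $G_a$ is connected. Then $H$ is the direct product
of an algebraic torus $D$ and the group $U_1:=H\cap U$.
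\end{proposition}

\begin{proof}
The group $\Delta:=\Gamma\cap U$ is normal in $\Gamma$ and contains
$[\Gamma,\Gamma]$. Let $N_0$ be its real hull, which $\Gamma$ normalizes. Lift
the K\"ahler form to $P$ and average over $\Delta\backslash N_0$. The resulting
K\"ahler form $\omega$ is invariant under both $\Gamma$ and $N_0$.

We claim that for $\gamma\in\Gamma$ all eigenvalues of $\Ad\gamma$ on
$\lie n_0$ have modulus at most one. Suppose not. The Zariski closure of
$\langle\gamma\rangle$ is Abelian and has finitely many components. Replacing
$\gamma$ by a positive power, we may therefore assume $\gamma=\exp\xi$ with
$\xi\in\lie g_a$. Let $e^\ell>1$ be the largest modulus of an eigenvalue, and
let $a\in\lie n_0\otimes_\RR\CC$ be a corresponding eigenvector. Then
$[a,\bar a]=0$, since otherwise $e^{2\ell}$ would be an eigenvalue. So the real
and imaginary parts of $a$ span an Abelian subalgebra $V\ne0$ of $\lie n_0$.
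For a suitable inner product, $B:=\Ad\gamma|_V$ multiplies all lengths in $V$
by $e^\ell$.

Let $j:V_\CC\to\lie u$ be the complex linear extension of the inclusion of $V$;
it need not be injective. Pick $p\in P$ and consider the holomorphic map
\[
   F:\CC\times V_\CC\longrightarrow P,\qquad F(z,w):=\exp(jw)\exp(z\xi)\,p .
\]
We have $F(z,w+v)=\exp(v)F(z,w)$ for $v\in V$, and $F(z+1,Bw)=\gamma F(z,w)$.
By Lemma \ref{strip} the form $F^*\omega$ vanishes on $\{0\}\times V_\CC$. But
for $0\ne v\in V$ the holomorphic curve
$\zeta\mapsto F(0,\zeta v)=\exp(\zeta v)p$ is not constant, because $U$ acts
freely. This contradicts the positivity of $\omega$ and proves the claim.

By Theorem \ref{malcev}, $\Ad\Gamma$ preserves a full lattice in $\lie n_0$.
The characteristic polynomials of the maps $\Ad\gamma|_{\lie n_0}$ thus have
integer coefficients, and by the claim these coefficients are bounded
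independently of $\gamma$. So altogether only finitely many eigenvalues occur.
The same is true on $\lie n_1:=\lie n_0+i\lie n_0$, which is a quotient of
$\lie n_0\otimes_\RR\CC$. Put the action of $H$ on $\lie n_1$ in triangular
form. Its diagonal characters take finitely many values on the Zariski dense
subgroup $\Gamma$. As $H$ is connected, they are trivial.

Write $H=D\ltimes U_1$ with $D$ a maximal torus of $H$. We have just seen that
$D$ acts trivially on $\lie n_1$. It also acts trivially on $\lie h/\lie n_1$,
because $[\Gamma,\Gamma]\subset\Delta$ implies that $H/\exp\lie n_1$ is
Abelian. Representations of a torus are completely reducible, so $D$ is central
in $H$.
\end{proof}

\section{Main theorem}\label{proofmain}

\begin{proof}[Proof of Theorem \ref{main}]
If $G$ were not solvable, then by Levi's theorem $\lie g$ would contain a copy
of $\lie{sl}(2,\CC)$. The corresponding homomorphism $S\to G$ has discrete
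kernel, so $S$ would act on $G/\Gamma$ with discrete isotropy groups. This is
excluded by Proposition \ref{sltwo}. Hence $G$ is solvable.

\medskip\noindent
{\bf The finite covering.}
Replace $G$ by its universal covering and $\Gamma$ by its preimage, and use the
notation of section \ref{solvable}. Let $H$ be the identity component of the
Zariski closure of $\Gamma$ in $G_a$. Then $\Gamma':=\Gamma\cap H$ has finite
index in $\Gamma$ and is Zariski dense in $H$. We shall prove that
\[
     X'\;:=\;G/\Gamma'\;\cong\;\Gamma'\backslash P
\]
is biholomorphic to an Abelian complex Lie group.

Proposition \ref{closure} gives $H=U_1\times D$. Accordingly write
$\gamma=u_\gamma t_\gamma$ for $\gamma\in\Gamma'$. By (\ref{model}) there is a
point $p\in P$ fixed by $D$, and $u\mapsto up$ identifies $U$ with $P$. The
action of $\Gamma'$ becomes
\begin{equation}\label{action}
     \gamma\cdot u\;=\;u_\gamma\,t_\gamma u\,t_\gamma^{-1}.
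\end{equation}
On $U_1$ this is left translation by $u_\gamma$. The action is free and
properly discontinuous, so $\gamma\mapsto u_\gamma$ is an isomorphism of
$\Gamma'$ onto a discrete subgroup $\Lambda$ of $U_1$. Let $U_0$ be its real
hull. Since $\Lambda$ is Zariski dense in $U_1$, we have
$\lie u_1=\lie u_0+i\lie u_0$.

Both $X$ and $X'$ have the contractible universal covering $U$. In particular
$\Gamma$ is torsion-free, and their homology is that of $\Gamma$ and $\Gamma'$.
Moreover $\Gamma'$ is the fundamental group of the closed aspherical manifold
$\Lambda\backslash U_0$. So (d) in section \ref{dX} gives
\begin{equation}\label{codim}
     d_{X'}\;=\;\dim_\RR\lie u/\lie u_0\;=\;d_X\;\le\;2 .
\end{equation}

\medskip\noindent
{\bf The group $U_1$ is Abelian.}
The ideal $\lie m:=\lie u_0\cap i\lie u_0$ of $\lie u_0$ satisfies
$\dim_\RR\lie u_0/\lie m=\dim_\RR\lie u_1/\lie u_0\le2$. A nilpotent Lie
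algebra of dimension at most two is Abelian, so
$[\lie u_0,\lie u_0]\subset\lie m$.

Restrict the lifted K\"ahler form to $U_1$ and average over
$\Lambda\backslash U_0$. We get a K\"ahler form on $U_1$ whose restriction to
$U_0$ is closed and left-invariant. Its value $\omega$ at the identity
therefore satisfies
\begin{equation}\label{cocycle}
   \omega([a,b],c)+\omega([b,c],a)+\omega([c,a],b)=0
   \qquad(a,b,c\in\lie u_0).
\end{equation}
If $[\lie u_0,\lie u_0]\ne0$, then by nilpotency it contains an element $z\ne0$
which is central in $\lie u_0$. As $z\in\lie m$, the element $iz$ also lies in
$\lie u_0$, and it is central too. Taking $c=iz$ in (\ref{cocycle}) gives
$\omega([\lie u_0,\lie u_0],iz)=0$. Then $\omega(z,iz)=0$, contrary to
positivity. So $\lie u_0$ is Abelian, and hence so is $\lie u_1$.

\medskip\noindent
{\bf The product decomposition.}
If $U_1=U$, then $X'=\Lambda\backslash U_1$ is an Abelian complex Lie group.

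If $U_1\ne U$, then (\ref{codim}) shows that $\lie u_0=\lie u_1$ and that this
subalgebra has complex codimension one in $\lie u$. Thus
$M:=\Lambda\backslash U_1$ is a compact complex torus, and $\lie u_1$ is an
ideal of the nilpotent algebra $\lie u$. Choose a complementary line $\CC v$ on
which $D$ acts by a character $\kappa$. The map
$(u,\zeta)\mapsto u\exp(\zeta v)$ is a biholomorphism $U_1\times\CC\to U$, and
it turns (\ref{action}) into
\[
     \gamma\cdot(u,\zeta)\;=\;(u_\gamma u,\ \kappa(t_\gamma)\zeta).
\]
So $X'$ is the total space of a holomorphic line bundle $E$ over $M$, and along
the zero section $TX'|_M\cong TM\oplus E$. The tangent bundles of
$X'=G/\Gamma'$ and of $M$ are holomorphically trivial. Taking determinants
shows that $E$ is trivial. Hence $X'\cong M\times\CC$, which is again an
Abelian complex Lie group.

In both cases Theorem \ref{RM} gives $X'\cong C\times A$ with $C$ a Cousin
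group and $A=\CC^a\times(\CC^*)^b$. By (\ref{codim}) and the K\"unneth formula,
$d_X=d_{X'}=d_C+d_A$. Finally $d_A=2a+b\le2$, so $A$ is $\{e\}$, $\CC^*$, $\CC$
or $(\CC^*)^2$.
\end{proof}

\begin{remark}
The bound in Proposition \ref{sltwo} is attained by the Stein manifold
$X=SL(2,\CC)$, for which $d_X=3$. The same example shows that the hypothesis
$d_X\le2$ in Theorem \ref{main} cannot be weakened to $d_X\le3$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\chapter{Future Work}\label{future}

K\"ahler homogeneous manifolds with $d_X=2$ and isotropy of positive dimension
are treated in \cite{AhG15}. Our argument does not cover them, since
Proposition \ref{sltwo} needs the orbit maps to be immersions. It would be
interesting to know whether a uniform volume bound for orbits with non-discrete
isotropy can shorten that classification as well.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
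\begin{thebibliography}{GMO11}

\bibitem[AK01]{AK01} Y. Abe and K. Kopfermann, \emph{Toroidal Groups}, Lecture
Notes in Math. 1759, Springer, 2001.

\bibitem[Abe74]{Abe74} H. Abels, \emph{Parallelizability of proper actions,
global $K$-slices and maximal compact subgroups}, Math. Ann. \textbf{212}
(1974), 1--19.

\bibitem[Ahm13]{Ahm13} S. R. Ahmadi, \emph{A classification of homogeneous
K\"ahler manifolds with discrete isotropy and top nonvanishing homology in
codimension two}, Ph.D. thesis, University of Regina, 2013, arXiv:1308.0022.

\bibitem[AhG15]{AhG15} S. R. Ahmadi and B. Gilligan, \emph{Classification of
K\"ahler homogeneous manifolds of non-compact dimension two}, arXiv:1501.07558.

\bibitem[AG94]{AG94} D. N. Akhiezer and B. Gilligan, \emph{On complex
homogeneous spaces with top homology in codimension two}, Canad. J. Math.
\textbf{46} (1994), 897--919.

\bibitem[BG88]{BG88} C. Benson and C. S. Gordon, \emph{K\"ahler and symplectic
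structures on nilmanifolds}, Topology \textbf{27} (1988), 513--518.

\bibitem[BO88]{BO88} F. Berteloot and K. Oeljeklaus, \emph{Invariant
plurisubharmonic functions and hypersurfaces on semisimple complex Lie groups},
Math. Ann. \textbf{281} (1988), 513--530.

\bibitem[Bor91]{Bor91} A. Borel, \emph{Linear Algebraic Groups}, 2nd ed.,
Springer, 1991.

\bibitem[BR62]{BR62} A. Borel and R. Remmert, \emph{\"Uber kompakte homogene
K\"ahlersche Mannigfaltigkeiten}, Math. Ann. \textbf{145} (1962), 429--439.

\bibitem[Bre97]{Bre97} G. E. Bredon, \emph{Sheaf Theory}, 2nd ed., Springer,
1997.

\bibitem[Bro82]{Bro82} K. S. Brown, \emph{Cohomology of Groups}, Springer,
1982.

\bibitem[CL85]{CL85} G. C\oe ur\'e and J.-J. Loeb, \emph{A counterexample to
the Serre problem with a bounded domain of $\CC^2$ as fiber}, Ann. of Math.
\textbf{122} (1985), 329--334.

\bibitem[DH82]{DH82} J. J. Duistermaat and G. J. Heckman, \emph{On the
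variation in the cohomology of the symplectic form of the reduced phase space},
Invent. Math. \textbf{69} (1982), 259--268.

\bibitem[FG26]{FG26} R. Farooki and B. Gilligan, \emph{Plurisubharmonic
functions and pseudoconcavity on complex solvmanifolds}, arXiv:2612.04746.

\bibitem[GMO11]{GMO11} B. Gilligan, C. Miebach and K. Oeljeklaus,
\emph{Homogeneous K\"ahler and Hamiltonian manifolds}, Math. Ann. \textbf{349}
(2011), 889--901, arXiv:1001.1209.

\bibitem[GO08]{GO08} B. Gilligan and K. Oeljeklaus, \emph{Two remarks on
K\"ahler homogeneous manifolds}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{17}
(2008), 73--80.

\bibitem[GO09]{GO11} B. Gilligan and K. Oeljeklaus, \emph{Homogeneous
CR-solvmanifolds as K\"ahler obstructions}, arXiv:0909.5671.

\bibitem[GOR89]{GOR89} B. Gilligan, K. Oeljeklaus and W. Richthofer,
\emph{Homogeneous complex manifolds with more than one end}, Canad. J. Math.
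\textbf{41} (1989), 163--177.

\bibitem[HM64]{HM64} G. Hochschild and G. D. Mostow, \emph{On the algebra of
representative functions of an analytic group. II}, Amer. J. Math. \textbf{86}
(1964), 869--887.

\bibitem[HO86]{HO86} A. T. Huckleberry and E. Oeljeklaus, \emph{On
holomorphically separable complex solv-manifolds}, Ann. Inst. Fourier
\textbf{36} (1986), no. 3, 57--65.

\bibitem[Kar98]{Kar98} Y. Karshon, \emph{Moment maps and non-compact
cobordisms}, J. Differential Geom. \textbf{49} (1998), 183--201.

\bibitem[Loe85]{Loe85} J.-J. Loeb, \emph{Action d'une forme r\'eelle d'un
groupe de Lie complexe sur les fonctions plurisousharmoniques}, Ann. Inst.
Fourier \textbf{35} (1985), no. 4, 59--97.

\bibitem[OR88]{OR88} K. Oeljeklaus and W. Richthofer, \emph{On the structure of
complex solvmanifolds}, J. Differential Geom. \textbf{27} (1988), 399--421.

\bibitem[Rag72]{Rag72} M. S. Raghunathan, \emph{Discrete Subgroups of Lie
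Groups}, Springer, 1972.

\bibitem[Wan54]{Wan54} H.-C. Wang, \emph{Complex parallisable manifolds}, Proc.
Amer. Math. Soc. \textbf{5} (1954), 771--776.

\end{thebibliography}

\end{document}
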